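# A short proof that finite-difference hypersingular integrals are powers of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the hypersingular integral $L_{m,s}$, built from centred differences of order $2m$, has Fourier symbol $|\xi|^{2s}$, with its explicit normalizing constant. One argument covers every dimension and every $s\in(0,m)$, integer or not. The only definite integrals it takes as known are Euler's Gamma integral and the Fourier transform of a Gaussian. We also give a short proof of the pointwise identity $L_{m,n+\sigma}=(-\Delta)^\sigma(-\Delta)^n$ of Abatangelo, Jarohs and Saldaña, under weaker hypotheses than theirs.

## 1. Statements and earlier work

Let $N,m\ge 1$ be integers and let $0<s<m$. Sums over $k$ run from $-m$ to $m$ unless stated otherwise. Put

$$
a_k=(-1)^k\binom{2m}{m-k},\qquad \delta_m u(x,y)=\sum_k a_k\,u(x+ky),
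$$

$$
L_{m,s}u(x)=\frac{c_{N,m,s}}{2}\int_{\mathbb R^N}\frac{\delta_m u(x,y)}{|y|^{N+2s}}\,dy .
$$

With $K_s=4^s\pi^{-N/2}\Gamma(\frac N2+s)$, the constant of Abatangelo, Jarohs and Saldaña [1] is

$$
c_{N,m,s}=
\begin{cases}
\dfrac{K_s}{\Gamma(-s)}\Big(\sum_{k=1}^m a_k k^{2s}\Big)^{-1}, & s\notin\mathbb N,\\[3mm]
\dfrac{K_s\,s!}{2}\Big((-1)^{s+1}\sum_{k=2}^m a_k k^{2s}\log k\Big)^{-1}, & s\in\mathbb N.
\end{cases}
$$

For $0<\sigma<1$, the operator $L_{1,\sigma}$ is the usual pointwise fractional Laplacian $(-\Delta)^\sigma$. We write $\hat u=\mathcal Fu$ for the unitary Fourier transform.

The main theorem is the following. It contains [1, Theorem 1.9], which is stated for $u\in C_c^\infty(\mathbb R^N)$.

**Theorem A.** *The constant $c_{N,m,s}$ is well defined and positive. For every Schwartz function $u$ and every $x\in\mathbb R^N$, the integral defining $L_{m,s}u(x)$ converges absolutely, and*

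$$
L_{m,s}u(x)=\mathcal F^{-1}\big(|\cdot|^{2s}\hat u\big)(x).
$$

*In particular, $L_{m,s}u\in L^2(\mathbb R^N)$.*

The other principal result of [1] concerns functions that are only locally regular. Let $\mathcal L^1_s$ be the space of measurable $u$ with $\int_{\mathbb R^N}|u(y)|(1+|y|^{N+2s})^{-1}dy<\infty$. Hölder spaces $C^{2s+\beta}(U)$ are local, and a function is identified with its continuous representative on any open set where it has one.

**Theorem B.** *Let $s=n+\sigma<m$, where $n\ge0$ is an integer and $0<\sigma<1$. Let $U\subset\mathbb R^N$ be open, $\beta>0$, and $u\in C^{2s+\beta}(U)\cap\mathcal L^1_s$. Suppose that the distribution $f=(-\Delta)^nu$ on $\mathbb R^N$ belongs to $\mathcal L^1_\sigma$. Then*

$$
L_{m,s}u(x)=(-\Delta)^\sigma f(x)\qquad\text{for every }x\in U,
$$

*and both integrals converge absolutely.*

In [1, Theorem 1.2], the hypothesis $u\in\mathcal L^1_s$ is replaced by

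$$
u\in W^{2n,1}_{\rm loc}(\mathbb R^N),\qquad
(-\Delta)^iu\in\mathcal L^1_{s-i-1/2},\qquad
|\nabla(-\Delta)^iu|\in\mathcal L^1_{s-i-1}\qquad(0\le i<n).
$$

The hypotheses there imply $u\in\mathcal L^1_s$: take $i=0$ if $n\ge1$, and note that $u=f$ if $n=0$. So Theorem B contains that theorem. For $n\geq1$ it is strictly stronger, since it applies to $(1+|x|^2)^{\gamma/2}$ with $2s-1\le\gamma<2s$, which is not in $\mathcal L^1_{s-1/2}$.

### Previously known proofs

Theorem A is classical and belongs to Samko's theory of hypersingular integrals. I know of the following treatments for general $m$.

- **Samko, Kilbas and Marichev** [6, Lemma 25.3 and Theorem 26.1] use Fourier series and analytic continuation.
- **Michelitsch, Maugin, Derogar and Rahman** [4] compute the constant in their study of a regularized fractional Laplacian. Their formula is indeterminate at integer $s$, where a limit must be taken.
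- **Abatangelo, Jarohs and Saldaña** [1, Section 4] give a real-variable proof. A Beta integral reduces the problem to one dimension, and the Laplace transform of $\sin^{2m}$ and the duplication formula reduce it to $\int_0^\infty\rho^{s-1}\prod_{k=1}^m(\rho+k^2)^{-1}d\rho$. This is evaluated by two partial-fraction decompositions and a further combinatorial identity. The last step uses the reflection formula for noninteger $s$ and a cancellation of divergent logarithms for integer $s$.

For $m=1$ there is a short heat-kernel proof, due to Stinga and Torrea [8]; see also [7, Section 2].

Differences of a semigroup in the *time* variable are a classical way to represent fractional powers [3, 5]. The value of the scalar integral $I$ in Section 2 is a special case of a formula from Rubin's theory of wavelet measures; see [2, Section 3.2].

### What is new

The contributions are the short proofs and the weaker hypotheses in Theorem B.

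For Theorem A, I apply the heat-kernel identity used in [8] to *spatial* differences of arbitrary order. The resulting scalar integral is then evaluated by differentiating $m$ times in a parameter. This replaces the whole chain of identities in [1], and it needs no analytic continuation or limit in $s$. The two cases in the constant appear only because an $m$-fold antiderivative of $\lambda^{s-m}$ contains a logarithm when $s$ is an integer. The tools are classical, but I have not seen this proof in the literature.

For Theorem B, I keep the kernel recursion used in [1]. Subtracting a Taylor polynomial, as in Hadamard's finite part, makes every integral absolutely convergent. A cutoff then avoids the boundary terms that are responsible for the extra hypotheses in [1].

No result from the references is used in the proofs.

## 2. Proof of Theorem A

Define a continuous function $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$ and, for $\lambda>0$,

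$$
\Phi(\lambda)=\Gamma(-s)\,\lambda^s\quad(s\notin\mathbb N),\qquad
\Phi(\lambda)=\frac{(-1)^{s+1}}{s!}\,\lambda^s\log\lambda\quad(s\in\mathbb N).
$$

Since $a_{-k}=a_k$, the definition of the constant reads

$$
\frac{c_{N,m,s}}2=\frac{K_s}{D},\qquad D=\sum_k a_k\,\Phi(k^2). \tag{1}
$$

In both cases

$$
\Phi^{(m)}(\lambda)=(-1)^m\,\Gamma(m-s)\,\lambda^{s-m}\qquad(\lambda>0). \tag{2}
$$

For $s\notin\mathbb N$ this follows from $z\Gamma(z)=\Gamma(z+1)$. For $s\in\mathbb N$ it follows from $(\lambda^s\log\lambda)^{(s+1)}=s!/\lambda$.

By the binomial theorem,

$$
q(\theta):=\sum_k a_ke^{ik\theta}=(-1)^me^{-im\theta}(1-e^{i\theta})^{2m}=(2-2\cos\theta)^m\ge0 .
$$

Since $q$ has a zero of order $2m$ at $\theta=0$,

$$
\sum_k a_k\,P(k)=0\quad\text{for every polynomial $P$ of degree less than }2m. \tag{3}
$$

**Step 1: Gaussians.** The heat kernel $p_t(y)=(4\pi t)^{-N/2}e^{-|y|^2/(4t)}$ satisfies

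$$
\int_{\mathbb R^N}e^{i\xi\cdot y}p_t(y)\,dy=e^{-t|\xi|^2},\qquad
\int_0^\infty p_t(y)\,\frac{dt}{t^{1+s}}=\frac{K_s}{|y|^{N+2s}}\quad(y\ne0).
$$

The second formula is Euler's integral after the substitution $\tau=|y|^2/(4t)$. For $\xi\neq0$, Tonelli's theorem and a rescaling of $t$ give

$$
K_s\int_{\mathbb R^N}\frac{q(\xi\cdot y)}{|y|^{N+2s}}\,dy
=\int_0^\infty\Big(\sum_k a_ke^{-k^2|\xi|^2t}\Big)\frac{dt}{t^{1+s}}
=I\,|\xi|^{2s}, \tag{4}
$$

where

$$
I=\int_0^\infty\Big(\sum_k a_ke^{-k^2t}\Big)\frac{dt}{t^{1+s}} .
$$

The left side of (4) is positive, so $0<I\le\infty$.

**Step 2: $I=D$.** For $\lambda\ge0$ put

$$
E(\lambda,t)=e^{-\lambda t}-\mathbf 1_{\{t<1\}}\sum_{j=0}^{m-1}\frac{(-\lambda t)^j}{j!},\qquad
F(\lambda)=\int_0^\infty E(\lambda,t)\,\frac{dt}{t^{1+s}} .
$$

Let $0\le r\le m$. For $t<1$, Taylor's theorem gives $|\partial_\lambda^rE|\le\lambda^{m-r}t^m$. For $t\ge1$ we have $|\partial_\lambda^rE|=t^re^{-\lambda t}$. Since $0<s<m$, dominated convergence shows that $F$ is continuous on $[0,\infty)$ and may be differentiated $m$ times under the integral sign on $(0,\infty)$. Thus

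$$
F^{(m)}(\lambda)=(-1)^m\int_0^\infty t^{m-s-1}e^{-\lambda t}\,dt=(-1)^m\,\Gamma(m-s)\,\lambda^{s-m}.
$$

By (2), $F-\Phi$ is a polynomial of degree less than $m$ on $(0,\infty)$, and by continuity also on $[0,\infty)$. Apply (3) first to the terms subtracted in $E(k^2,t)$ and then to $(F-\Phi)(k^2)$. This gives

$$
I=\sum_k a_kF(k^2)=\sum_k a_k\Phi(k^2)=D .
$$

Hence $D>0$, so $c_{N,m,s}$ is well defined and positive. By (1) and (4),

$$
\frac{c_{N,m,s}}2\int_{\mathbb R^N}\frac{q(\xi\cdot y)}{|y|^{N+2s}}\,dy=|\xi|^{2s}. \tag{5}
$$

This also holds at $\xi=0$, where both sides vanish.

**Step 3: Fourier inversion.** For a Schwartz function $u$,

$$
\delta_mu(x,y)=(2\pi)^{-N/2}\int_{\mathbb R^N}q(\xi\cdot y)\,e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi .
$$

Multiply by $\frac12c_{N,m,s}|y|^{-N-2s}$ and integrate in $y$. The double integral converges absolutely by (5), because $q\ge0$ and $|\xi|^{2s}\hat u\in L^1$. Fubini's theorem and (5) give

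$$
L_{m,s}u(x)=(2\pi)^{-N/2}\int_{\mathbb R^N}|\xi|^{2s}e^{ix\cdot\xi}\,\hat u(\xi)\,d\xi .
$$

This function is in $L^2$ by Plancherel's theorem. $\qquad\blacksquare$

## 3. Proof of Theorem B

**Step 1: subtract a polynomial.** The weighted spaces are translation invariant, so we may assume that $x=0$ and that $U$ is a ball centred at $0$. Replacing $u$ and $f$ by their even parts preserves the hypotheses and changes neither $\delta_mu(0,y)$ nor $\delta_1f(0,y)$. So assume that $u$ is even. Decrease $\beta$ so that $2s+\beta<\lfloor2s\rfloor+1$.

Let $T$ be the Taylor polynomial of $u$ at $0$ of order $\lfloor2s\rfloor\in\{2n,2n+1\}$. It is even, so its degree is at most $2n<2s<2m$. Consequently $T\in\mathcal L^1_s$, the function $(-\Delta)^nT$ is constant, and $\delta_mT(0,y)=0$ by (3). Replacing $u$ by $u-T$ therefore also preserves the hypotheses and both integrands.

After this replacement, Taylor's theorem gives $u(y)=O(|y|^{2s+\beta})$ and $f(y)=O(|y|^{2\sigma+\beta})$ near $0$. Together with $u\in\mathcal L^1_s$ and $f\in\mathcal L^1_\sigma$, this yields

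$$
u(0)=f(0)=0,\qquad
\int_{\mathbb R^N}\frac{|u(y)|}{|y|^{N+2s}}\,dy+\int_{\mathbb R^N}\frac{|f(y)|}{|y|^{N+2\sigma}}\,dy<\infty. \tag{6}
$$

**Step 2: rescale each term.** For noninteger $r>0$ put

$$
R_r(y)=\frac{K_r}{\Gamma(-r)}\,|y|^{-N-2r}.
$$

By (6), each term of the integral defining $L_{m,s}u(0)$ converges absolutely. The term $k=0$ vanishes, and in the others we substitute $z=ky$. Since $D=\Gamma(-s)\sum_k a_k|k|^{2s}$,

$$
L_{m,s}u(0)=\frac{K_s}{D}\sum_k a_k|k|^{2s}\int_{\mathbb R^N}\frac{u(z)}{|z|^{N+2s}}\,dz=\int_{\mathbb R^N}u\,R_s .
$$

The same computation with $(1,\sigma,f)$ in place of $(m,s,u)$ gives $(-\Delta)^\sigma f(0)=\int f R_\sigma$.

**Step 3: test the equation against the kernel.** Away from $0$,

$$
\Delta|y|^{-N-2r}=4\big(\tfrac N2+r\big)(r+1)\,|y|^{-N-2r-2}.
$$

Also $K_{r+1}=4(\frac N2+r)K_r$ and $\Gamma(-r)=-(r+1)\Gamma(-r-1)$. Hence $-\Delta R_r=R_{r+1}$, and so $(-\Delta)^nR_\sigma=R_s$ on $\mathbb R^N\setminus\{0\}$.

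Take $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $0$, and put

$$
\chi_\varepsilon(y)=\chi(\varepsilon y)-\chi(y/\varepsilon).
$$

This function has compact support and vanishes near $0$, so $\chi_\varepsilon R_\sigma$ is a test function. By the definition of $f$,

$$
\int_{\mathbb R^N}f\,\chi_\varepsilon R_\sigma=\int_{\mathbb R^N}u\,(-\Delta)^n(\chi_\varepsilon R_\sigma). \tag{7}
$$

By scaling, $|\partial^\alpha\chi_\varepsilon(y)|\le C_\alpha|y|^{-|\alpha|}$ with $C_\alpha$ independent of $\varepsilon$. Leibniz's rule then gives, uniformly in $\varepsilon$,

$$
|\chi_\varepsilon R_\sigma|\le C|y|^{-N-2\sigma},\qquad
|(-\Delta)^n(\chi_\varepsilon R_\sigma)|\le C|y|^{-N-2s}.
$$

For each $y\ne0$, we have $\chi_\varepsilon=1$ near $y$ once $\varepsilon$ is small. By (6), dominated convergence applies to both sides of (7) as $\varepsilon\to0$. It gives $\int fR_\sigma=\int uR_s$, which by Step 2 is the assertion. $\qquad\blacksquare$

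## 4. Two consequences

Theorem A also shortens the proofs of two further results of [1]. The first is the polyharmonic identity in [1, Theorem 1.6], proved there by an asymptotic analysis in $s$. The argument below is the one used for Frullani's integral.

**Corollary C.** *Let $1\le n<m$ be integers, and let $u\in\mathcal L^1_n$ be $2n$ times continuously differentiable near $x$. Then $L_{m,n}u(x)=(-\Delta)^nu(x)$, where the integral is understood as $\lim_{\varepsilon\to0}\int_{|y|>\varepsilon}$.*

*Proof.* Choose $v\in C_c^\infty(\mathbb R^N)$ with the same derivatives as $u$ at $x$ up to order $2n$. By Theorem A, $L_{m,n}v(x)=(-\Delta)^nv(x)=(-\Delta)^nu(x)$.

Put $w=u-v$ and $W(r)=\int_{|y|>r}w(x+y)|y|^{-N-2n}\,dy$. Using $w(x)=0$, rescaling each term and applying (3), we get

$$
\int_{|y|>\varepsilon}\frac{\delta_mw(x,y)}{|y|^{N+2n}}\,dy
=\sum_{k\ne0}a_kk^{2n}\,W(|k|\varepsilon)
=\sum_{k\ne0}a_kk^{2n}\big(W(|k|\varepsilon)-W(\varepsilon)\big).
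$$

Since $w(x+y)=o(|y|^{2n})$, each difference is bounded by $o(1)\int_{\varepsilon<|y|<m\varepsilon}|y|^{-N}dy$. The last integral does not depend on $\varepsilon$, so the sum tends to $0$. $\qquad\blacksquare$

The second is the energy identity of [1, Theorem 1.8], in its Fourier form.

**Corollary D.** *If $0<s<2m$ and $u,v\in H^s(\mathbb R^N)$, then*

$$
\frac{c_{N,2m,s}}2\iint_{\mathbb R^N\times\mathbb R^N}\frac{\delta_mu(x,y)\,\overline{\delta_mv(x,y)}}{|y|^{N+2s}}\,dx\,dy
=\int_{\mathbb R^N}|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi .
$$

*Proof.* Plancherel's theorem gives

$$
\int_{\mathbb R^N}|\delta_mu(x,y)|^2\,dx=\int_{\mathbb R^N}\big(2-2\cos(\xi\cdot y)\big)^{2m}|\hat u(\xi)|^2\,d\xi .
$$

Tonelli's theorem and (5), with $2m$ in place of $m$, prove the case $u=v$. The general case follows by polarization. $\qquad\blacksquare$

## References

1. N. Abatangelo, S. Jarohs and A. Saldaña, *Positive powers of the Laplacian: from hypersingular integrals to boundary value problems*, arXiv:1709.00976 (2017). Theorem numbers refer to the arXiv text.
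2. I. A. Aliev, B. Rubin, S. Sezer and S. B. Uyhan, *Composite wavelet transforms: applications and perspectives*, arXiv:0711.1424 (2007).
3. H. Berens, P. L. Butzer and U. Westphal, *Representation of fractional powers of infinitesimal generators of semigroups*, Bull. Amer. Math. Soc. 74 (1968), 191–196.
4. T. M. Michelitsch, G. A. Maugin, S. Derogar and M. Rahman, *A regularized representation of the fractional Laplacian in $n$ dimensions and its relation to Weierstrass–Mandelbrot type fractal functions*, IMA J. Appl. Math. 79 (2014), 753–777; arXiv:1501.01942.
5. B. S. Rubin, *Inversion of potentials in $\mathbf R^n$ with the aid of Gauss–Weierstrass integrals*, Math. Notes 41 (1987), 22–27.
6. S. G. Samko, A. A. Kilbas and O. I. Marichev, *Fractional Integrals and Derivatives: Theory and Applications*, Gordon and Breach, 1993.
7. P. R. Stinga, *User's guide to the fractional Laplacian and the method of semigroups*, arXiv:1808.05159 (2018).
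8. P. R. Stinga and J. L. Torrea, *Extension problem and Harnack's inequality for some fractional operators*, Comm. Partial Differential Equations 35 (2010), 2092–2122; arXiv:0910.2569.
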